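\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb}
\usepackage[margin=1.1in]{geometry}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb{R}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\jp}[1]{\langle #1\rangle}

\begin{document}

\title[Uniqueness and stability for the reversed HLS inequality]{Uniqueness and stability for the reversed Hardy-Littlewood-Sobolev inequality with extended kernel}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
We study the reversed Hardy-Littlewood-Sobolev inequality
\[
\int_{\R^n_+}\int_{\partial\R^n_+}\frac{x_n^\beta}{|x-y|^{n-\alpha}}f(y)g(x)\,dydx\geq C\|f\|_{L^p(\partial\R^n_+)}\|g\|_{L^{q'}(\R^n_+)},
\]
where $\alpha>n\geq2$, $\beta\in\R$ and $p,q'\in(0,1)$. Dai, Hu and Liu classified its extremal functions for $\beta\geq0$ and one pair of exponents, the conformally invariant one. We prove that the extremal function is unique up to translations, dilations and constant factors \emph{for all parameters for which the inequality holds}. More generally, the Euler-Lagrange system has exactly one positive measurable solution up to translations and dilations. We show that this solution is nondegenerate, and we bound the deficit in the sharp inequality from above and from below by the same distance to the extremals. The same results hold for the reversed inequality on the whole space, in every dimension. The main tool is a logarithmic convexity property along a geometric interpolation of level sets.
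\end{abstract}

\maketitle
{\small {\bf Keywords:} Reversed Hardy-Littlewood-Sobolev inequality; uniqueness of extremal functions; Euler-Lagrange equations; nondegeneracy; stability.}

\section{Introduction}

For $0<\alpha<n$ and $p,q'>1$ with $\frac1p+\frac1{q'}=1+\frac\alpha n$, the Hardy-Littlewood-Sobolev inequality reads
\begin{equation}\label{HLS}
\int_{\R^n}\int_{\R^n}|x-y|^{\alpha-n}f(y)g(x)\,dydx\leq C\|f\|_{L^p(\R^n)}\|g\|_{L^{q'}(\R^n)}.
\end{equation}
Lieb \cite{Lieb} showed that extremal functions always exist, and found them in the conformally invariant case $p=q'$. For general exponents no formula is known, and the natural classification problem is whether the extremal is unique up to symmetries. H. Lu \cite{Lu} recently proved that it is when $2\leq\alpha<n$, by means of total positivity. Half space versions of \eqref{HLS} with the extended kernel $x_n^\beta|x-y|^{\alpha-n}$ are due to Hang, Wang and Yan \cite{HWY}, Dou and Zhu \cite{DZ1}, Dou, Guo and Zhu \cite{DGZ} and Gluck \cite{Gl}, among others.

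When $\alpha>n$ and $p,q'\in(0,1)$, inequality \eqref{HLS} holds in the opposite direction for nonnegative functions; see Dou and Zhu \cite{DZ2}, Beckner \cite{Be}, and Ng\^o and Nguyen \cite{NN1}. On $\R^n_+=\{(x',x_n)\mid x_n>0\}$, Dai, Hu and Liu \cite{DHL} proved that
\begin{equation}\label{bil}
\int_{\R^n_+}\int_{\partial\R^n_+}\frac{x_n^\beta}{|x-y|^{n-\alpha}}f(y)g(x)\,dydx\geq C\|f\|_{L^p(\partial\R^n_+)}\|g\|_{L^{q'}(\R^n_+)}
\end{equation}
for $f,g\geq0$, provided that $0\leq\beta<\frac{\alpha-n}{n-1}$, $p>\frac{n-1}{\alpha-1-(n-1)\beta}$ and
\begin{equation}\label{scal}
\frac{n-1}{n}\frac1p+\frac1{q'}-\frac{\alpha+\beta-1}{n}=1.
\end{equation}
The case $\beta=0$ is in \cite{NN2,DGZ}. In \cite{DHL}, extremals are shown to exist throughout this range, and they are classified for $p=\frac{2(n-1)}{n+\alpha-2}$, where the inequality is conformally invariant. Later, Dou, Hu and Ma \cite{DHM} treated reversed inequalities with vertical weights, and Guo, Pu and Xia \cite{GPX} extended the interpolation inequalities of Carrillo, Delgadino, Dolbeault, Frank and Hoffmann \cite{CDDFH} to the half space. The paper \cite{GPX} also identifies the extremals of \eqref{bil} for $\alpha=n+2$ and $\beta=0$, when the kernel is a quadratic polynomial. As far as we know, uniqueness has remained open outside the conformal and the quadratic cases, on the half space as well as on the whole space.

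\medskip

In this paper we settle this question for all parameters. Put
\[
Tf(x):=\int_{\partial\R^n_+}\frac{x_n^\beta}{|x-y|^{n-\alpha}}f(y)\,dy,
\]
and let $q<0$ be the conjugate exponent of $q'$. The best constant in \eqref{bil} is
\begin{equation}\label{min}
C^*:=\inf\left\{\|Tf\|_{L^q(\R^n_+)}\ \big|\ f\geq0,\ \|f\|_{L^p(\partial\R^n_+)}=1\right\}.
\end{equation}
We first record the exact range of validity.

\begin{thm}\label{T1}
Let $\alpha>n\geq2$, $\beta\in\R$ and $p,q'\in(0,1)$ satisfy \eqref{scal}. Then $C^*>0$ if and only if $\beta q+1>0$. In that case the infimum \eqref{min} is attained.
\end{thm}

We call these parameters \emph{admissible} if $\beta q+1>0$. For $\beta\geq0$ this is the range of \cite{DHL}. We include a short proof, because it covers $\beta<0$ and gives a compactness property needed later.

With $\theta=\frac1{1-p}$ and $k=1-q$, a suitable multiple $f$ of a minimizer gives a solution $(u,v)=(f^{p-1},x_n^{-\beta}Tf)$ of the Euler-Lagrange system
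\begin{equation}\label{sys}
\begin{cases}
\displaystyle u(y)=\int_{\R^n_+}\frac{x_n^{\beta(1-k)}}{|x-y|^{n-\alpha}}v^{-k}(x)\,dx, & y\in\partial\R^n_+,\\[4mm]
\displaystyle v(x)=\int_{\partial\R^n_+}\frac{1}{|x-y|^{n-\alpha}}u^{-\theta}(y)\,dy, & x\in\R^n_+.
\end{cases}
\end{equation}
A \emph{positive solution} is a pair of measurable functions which are positive, finite and satisfy \eqref{sys} almost everywhere. We identify $u$ and $v$ with the right hand sides. Our main result classifies these solutions, with no restriction on the exponents and no assumption of regularity, symmetry or minimality.

\begin{thm}\label{T2}
Let $\alpha>n\geq2$ and $\beta,k,\theta\in\R$. System \eqref{sys} has a positive solution if and only if
\begin{equation}\label{hyp}
k,\theta>1,\qquad \beta(1-k)+1>0,\qquad \frac{n-1}{\theta-1}+\frac{n}{k-1}=\alpha+\beta-n.
\end{equation}
If \eqref{hyp} holds, there is a $C^1$ solution $(u_*,v_*)$, with $u_*$ radial and strictly increasing, such that the positive solutions are exactly the pairs
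\begin{equation}\label{orbit}
u(y)=\rho^{-\frac{n-1}{\theta-1}}u_*\big(\rho(y-z)\big),\qquad v(x)=\rho^{\beta-\frac{n}{k-1}}v_*\big(\rho(x-z)\big),
\end{equation}
where $\rho>0$ and $z\in\partial\R^n_+$.
\end{thm}

The classification in \cite[Theorem 1.3]{DHL} assumes $k\leq\frac{n+\alpha+2\beta}{\alpha+2\beta-n}$ and $\theta\leq\frac{n+\alpha-2}{\alpha-n}$. This region meets the curve \eqref{hyp} only at the conformal point. The necessity of the last relation in \eqref{hyp} is \cite[Theorem 1.5]{DHL} for $C^1$ solutions and $\beta\geq0$. The main new assertion is the uniqueness along the whole curve. It determines the cases of equality.

\begin{thm}\label{T3}
For all admissible parameters, a nonzero nonnegative $f\in L^p(\partial\R^n_+)$ satisfies $\|Tf\|_{L^q(\R^n_+)}=C^*\|f\|_{L^p(\partial\R^n_+)}$ if and only if
\[
f(y)=c\,u_*^{-\theta}\big(\rho(y-z)\big)\qquad\text{for some } c,\rho>0,\ z\in\partial\R^n_+.
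\]
\end{thm}

We do not obtain a closed formula for $u_*$ in general. Nevertheless, the linearized system can be solved.

\begin{thm}\label{T4}
Assume \eqref{hyp}. Let $\varphi/u_*$ and $\chi/v_*$ be bounded and measurable, and let
\[
\varphi(y)=-k\int_{\R^n_+}\frac{x_n^{\beta(1-k)}v_*^{-k-1}\chi}{|x-y|^{n-\alpha}}\,dx,\qquad
\chi(x)=-\theta\int_{\partial\R^n_+}\frac{u_*^{-\theta-1}\varphi}{|x-y|^{n-\alpha}}\,dy.
\]
Then $(\varphi,\chi)$ is a linear combination of the derivatives of \eqref{orbit} with respect to $\rho,z_1,\dots,z_{n-1}$ at $(\rho,z)=(1,0)$.
\end{thm}

This leads to a quantitative form of the sharp inequality. Let $\mathcal M$ be the set of minimizers of \eqref{min}, and put
\[
\mathcal D(f):=\inf_{F\in\mathcal M}\int_{\partial\R^n_+}F^{p-1}\big(\sqrt f-\sqrt F\big)^2\,dy .
\]

\begin{thm}\label{T5}
For all admissible parameters there are constants $c_1,c_2>0$ such that every $f\geq0$ with $\|f\|_{L^p(\partial\R^n_+)}=1$ satisfies
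\begin{equation}\label{stab}
c_1\mathcal D(f)\leq\|Tf\|_{L^q(\R^n_+)}-C^*\leq c_2\mathcal D(f).
\end{equation}
In particular, $\|Tf\|_{L^q(\R^n_+)}\geq C^*+c_1\inf_{F\in\mathcal M}\|f^{p/2}-F^{p/2}\|_{L^2(\partial\R^n_+)}^2$.
\end{thm}

Since \eqref{stab} is two-sided, the remainder $\mathcal D(f)$ is optimal up to a constant factor. For $\alpha<n$ and conformal exponents, stability was proved by Frank, Peteranderl and Read \cite{FPR} for the Poisson kernel and by Yang and Zhang \cite{YZ} for extended kernels. For the related conformally invariant reverse Sobolev inequalities, see \cite{GYZ,Ko}.

The proofs also apply to the reversed inequality of \cite{DZ2,Be,NN1}.

\begin{thm}\label{T6}
Let $d\geq1$, $\lambda>0$ and $k,\theta\in\R$. The system $u=|\cdot|^\lambda*v^{-k}$, $v=|\cdot|^\lambda*u^{-\theta}$ on $\R^d$ has a positive solution if and only if $k,\theta>1$ and $\frac{d}{\theta-1}+\frac{d}{k-1}=\lambda$. The solution is then unique up to translations and dilations, and nondegenerate in the sense of Theorem \ref{T4}. For $p=1-\frac1\theta$ and $q=1-k$, the extremal function of
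\[
\big\||\cdot|^\lambda*f\big\|_{L^q(\R^d)}\geq C\|f\|_{L^p(\R^d)},\qquad f\geq0,
\]
is unique up to translations, dilations and positive factors, and the analogue of \eqref{stab} holds.
\end{thm}

Away from the conformal point, inversions are not symmetries of \eqref{sys}, and the method of moving spheres used in \cite{Li,DZ2,NN2,DHL} does not identify the solutions. We use convexity instead, in the spirit of McCann \cite{Mc}. We write two radially decreasing functions as superpositions of characteristic functions of balls and match their layers. The matching is given by the height function of Delgadino, Yan and Yao \cite{DYY}, applied to $f^p$. They interpolate height functions linearly, whereas we take geometric means of the radii and of the thicknesses of the layers. The key point, Proposition \ref{key}, is that along this curve $\log\|Tf\|_{L^q}$ lies below its chord, while $\log\|f\|_{L^p}$ lies above its chord with an explicit gain. This gain yields both uniqueness and nondegeneracy.

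\medskip

The paper is organized as follows. Section 2 contains the inequality and the compactness of minimizing sequences. In Section 3 we prove the convexity estimate and classify solutions and extremals. Sections 4 and 5 treat nondegeneracy and stability, and Section 6 treats the whole space.

\section{The proof of Theorem \ref{T1}}

We begin with notation. Let
\[
d=n-1,\qquad \lambda=\alpha-n,\qquad b=\beta q=\beta(1-k),\qquad N=n+b,\qquad d\omega=x_n^b\,dx .
\]
We identify $\partial\R^n_+$ with $\R^d$ and write $B_a=\{y\in\R^d\mid |y|<a\}$ and $\jp x=1+|x|$. The relation $A\asymp B$ means that $A/B$ lies between two positive constants. Set
\[
Vf(x)=\int_{\R^d}|x-y|^\lambda f(y)\,dy,\qquad V^*g(y)=\int_{\R^n_+}|x-y|^\lambda g(x)\,d\omega(x).
\]
The symbol $\|\cdot\|_s$ refers to Lebesgue measure for functions on $\R^d$, and to $\omega$ for functions on $\R^n_+$. Thus $\|Tf\|_{L^q(\R^n_+)}=\|Vf\|_q$, and $C^*$ is the infimum of
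\[
Q(f):=\|Vf\|_q/\|f\|_p .
\]
Both \eqref{scal} and the last relation in \eqref{hyp} are equivalent to
\begin{equation}\label{crit}
\frac{d}{\theta-1}+\frac{N}{k-1}=\lambda ,
\end{equation}
which makes $Q$ invariant under dilations. So admissibility is the same as \eqref{hyp}, and it implies
\begin{equation}\label{integ}
b>-1,\qquad \lambda(\theta-1)>d,\qquad \lambda(k-1)>N>d .
\end{equation}

Let $X$ be the set of measurable $f\geq0$ with $0<\int\jp y^\lambda f\,dy<\infty$. We call $f\in X$ \emph{normalized} if $\int f=Vf(0)=\min Vf=1$. The following bounds are of the kind used in \cite{Li,DHL}. Their use in proving the inequality follows \cite{CDDFH,GPX}.

\begin{lem}\label{basic}
Let $f\geq0$ be measurable and not almost everywhere zero.

\noindent(i) If $Vf$ is finite at two distinct points, then $f\in X$. If $f\in X$, then $Vf$ is continuous on $\overline{\R^n_+}$ and $Vf\asymp\jp x^\lambda$. The corresponding statements hold for $V^*$.

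\noindent(ii) Every $f\in X$ can be normalized by a translation, a dilation and a positive factor. For normalized $f$, the functions $Vf$ are locally equicontinuous, and $Vf\asymp\jp x^\lambda$ with constants depending only on $\lambda$.
\end{lem}

\begin{proof}
If $x^1\neq x^2$, then $|x^1-y|^\lambda+|x^2-y|^\lambda\geq c\jp y^\lambda$, which gives the first claim. For $f\in X$, dominated convergence shows that the positive function $Vf$ is continuous and that $|x|^{-\lambda}Vf(x)\to\int f$ at infinity. The argument for $V^*$ is the same.

Since $Vf(x)\geq Vf(x',0)$, the minimum of $Vf$ is attained at a boundary point, which we move to $0$. A dilation and a factor then give $\int f=\int|y|^\lambda f=1$. Now $1\leq Vf(x)\leq2^\lambda(|x|^\lambda+1)$, and $|x|^\lambda\leq2^\lambda(Vf(x)+1)\leq2^{\lambda+1}Vf(x)$. Equicontinuity follows from
\[
\big||x^1-y|^\lambda-|x^2-y|^\lambda\big|\leq C_R|x^1-x^2|^{\min\{1,\lambda\}}\jp y^\lambda,\qquad |x^1|,|x^2|\leq R.\qedhere
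\]
\end{proof}

If $b\leq-1$, then $\int(Vf)^qd\omega=\infty$ for $f=\one_{B_1}$, so $C^*=0$. Now let the parameters be admissible. If $f\neq0$ is not in $X$, then $Vf=\infty$ almost everywhere and $Q(f)=\infty$. For $f\in X$, H\"older's inequality and \eqref{integ} give
\[
\|f\|_p\leq\Big(\int\jp y^{-\lambda(\theta-1)}dy\Big)^{\frac1{\theta-1}}\int\jp y^\lambda f\,dy<\infty .
\]
Hence $\|f\|_p\leq C$ and $\|Vf\|_q\asymp1$ uniformly for normalized $f$. This proves $0<C^*<\infty$.

For the existence of minimizers we use the function
\begin{equation}\label{Theta}
\Theta(\phi):=1+p\phi-(1+\phi)^p\asymp\min\{\phi^2,|\phi|\}\asymp\big(\sqrt{1+\phi}-1\big)^2,\qquad \phi\geq-1 .
\end{equation}

\begin{lem}\label{comp}
Let $f_j$ be normalized and $Q(f_j)\to C^*$. Then, along a subsequence, $\int\jp y^\lambda|f_j-f|\,dy\to0$ and $\|f_j\|_p\to\|f\|_p$, where $f\in X$, $Q(f)=C^*$, and
\begin{equation}\label{EL}
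f=c\big(V^*((Vf)^{-k})\big)^{-\theta}\qquad\text{for some }c>0 .
\end{equation}
\end{lem}

\begin{proof}
By Lemma \ref{basic} we may assume that $Vf_j\to v$ locally uniformly, with $v\asymp\jp x^\lambda$. By dominated convergence, $\|f_j\|_p\to\ell:=\|v\|_q/C^*$. Put $g=v^{-k}$ and $u=V^*g\asymp\jp y^\lambda$, and let $f=cu^{-\theta}\in X$, with $c$ chosen so that $\|f\|_p=\ell$. Dominated convergence and the reversed H\"older inequality give
\[
\int f_ju\,dy=\int g\,Vf_j\,d\omega\longrightarrow\|v\|_q^q=C^*\ell\|g\|_{q'}\leq\|Vf\|_q\|g\|_{q'}\leq\int g\,Vf\,d\omega=\int fu\,dy .
\]
Write $f_j=f(1+\phi_j)$. As $u$ is a multiple of $f^{p-1}$, we have shown that $\limsup\int f^p\phi_j\leq0$. Therefore the nonnegative quantity
\[
\int f^p\Theta(\phi_j)\,dy=\ell^p+p\int f^p\phi_j\,dy-\|f_j\|_p^p
\]
tends to $0$. By \eqref{Theta}, $\int f^{p-1}|f_j-f|=\int f^p|\phi_j|\to0$, and $f^{p-1}\asymp\jp y^\lambda$. It follows that $v=Vf$, which gives $Q(f)=C^*$ and \eqref{EL}.
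\end{proof}

This proves Theorem \ref{T1}. Applying Lemma \ref{comp} to a constant sequence, we also see that every minimizer of $Q$ satisfies \eqref{EL}. The right side of \eqref{EL} is homogeneous of degree $k\theta>1$ in $f$. Hence exactly one multiple $f$ of a given minimizer has $c=1$, and then $(f^{p-1},Vf)$ solves \eqref{sys}.

\section{The proofs of Theorems \ref{T2} and \ref{T3}}

For a positive solution $(u,v)$ we write $f=u^{-\theta}$ and $g=v^{-k}$, so that
\[
u=V^*g,\qquad v=Vf,\qquad I:=\int fu\,dy=\int gv\,d\omega .
\]
The first two lemmas reduce the problem to radial solutions. They adapt known arguments: the Pohozaev identity of \cite[Section 5]{DHL}, and the method of moving planes in integral form \cite{CLO}, which Liu \cite{Liu} applied to systems with negative exponents on the whole space.

\begin{lem}\label{reg}
Let $\beta,k,\theta\in\R$ and let $(u,v)$ be a positive solution. Then \eqref{hyp} holds, $u$ and $v$ are $C^1$, and
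\begin{equation}\label{bounds}
u\asymp\jp y^\lambda,\qquad v\asymp\jp x^\lambda,\qquad \jp y|\nabla u|\leq Cu,\qquad \jp x|\nabla v|\leq Cv .
\end{equation}
\end{lem}

\begin{proof}
Lemma \ref{basic}(i) gives the first two relations. It also shows that $\int\jp y^{\lambda(1-\theta)}dy$ and $\int\jp x^{\lambda(1-k)}d\omega$ are finite. This forces \eqref{integ}. In particular $k,\theta>1$ and $0<I<\infty$. We claim that
\begin{equation}\label{grad}
\int|x-y|^{\lambda-1}f(y)\,dy\leq C\jp x^{\lambda-1},\qquad \int|x-y|^{\lambda-1}g(x)\,d\omega(x)\leq C\jp y^{\lambda-1}.
\end{equation}
For $\lambda\geq1$, use $|x-y|\leq\jp x\jp y$. For $\lambda<1$, note that
\begin{equation}\label{sing}
\int_{|x-y|<R}|x-y|^{\lambda-1}dy\leq CR^{d+\lambda-1},\qquad \int_{|x-y|<R}|x-y|^{\lambda-1}d\omega(x)=CR^{N+\lambda-1}.
\end{equation}
In the first integral of \eqref{grad}, the region $|x-y|\geq\jp x/2$ contributes at most $C\jp x^{\lambda-1}\int f$. In the remaining region $f(y)\leq C\jp x^{-\lambda\theta}\leq C\jp x^{-d}$, and \eqref{sing} applies. The second integral is treated in the same way, using $\lambda k>N$.

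Replace $|x-y|^2$ by $|x-y|^2+\varepsilon^2$ in $V$ and $V^*$. Since $f$ and $g$ are bounded, \eqref{sing} and dominated convergence show that the resulting functions and their gradients converge locally uniformly as $\varepsilon\to0$. Thus $u,v\in C^1$, we may differentiate under the integral sign, and \eqref{grad} completes the proof of \eqref{bounds}.

Since $(x\cdot\nabla_x+y\cdot\nabla_y)|x-y|^\lambda=\lambda|x-y|^\lambda$, Fubini's theorem, justified by \eqref{grad}, gives
\[
\int f\,y\cdot\nabla u\,dy+\int g\,x\cdot\nabla v\,d\omega=\lambda I .
\]
Differentiating $\int u^{1-\theta}(\rho y)\,dy=\rho^{-d}I$ and $\int v^{1-k}(\rho x)\,d\omega=\rho^{-N}I$ at $\rho=1$, we find that the two terms on the left equal $\frac{d}{\theta-1}I$ and $\frac{N}{k-1}I$. This is \eqref{crit}.
\end{proof}

From now on the parameters are admissible.

\begin{lem}\label{sym}
If $(u,v)$ is a positive solution, then $u$ is radial and strictly increasing about some point of $\R^d$.
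\end{lem}

\begin{proof}
Fix a unit vector $e\in\R^d$. Let $\Sigma_t=\{x\in\overline{\R^n_+}\mid x\cdot e>t\}$, and let $x^t$ be the reflection of $x$ in $\{x\cdot e=t\}$. For $x,y\in\Sigma_t$ we have $K_t(x,y):=|x^t-y|^\lambda-|x-y|^\lambda>0$, and
\begin{equation}\label{refl}
\begin{split}
u(y^t)-u(y)&=\int_{\Sigma_t}K_t(x,y)\big(g(x)-g(x^t)\big)\,d\omega(x),\\
v(x^t)-v(x)&=\int_{\Sigma_t\cap\R^d}K_t(x,y)\big(f(y)-f(y^t)\big)\,dy .
\end{split}
\end{equation}
Define $E_t=\{y\in\Sigma_t\cap\R^d\mid u(y^t)>u(y)\}$ and
\[
A_t=\sup_{y\in\Sigma_t\cap\R^d}\Big(\frac{u(y^t)}{u(y)}-1\Big)_+,\qquad A'_t=\sup_{x\in\Sigma_t}\Big(\frac{v(x^t)}{v(x)}-1\Big)_+ .
\]
Fix $t_0\in\R$ and let $t\geq t_0$. Then $|x^t|\leq|x|+2|t_0|$ on $\Sigma_t$. By \eqref{bounds}, $A_t$ and $A_t'$ are finite and $K_t(x,y)\leq Cu(y)v(x)$, with $C$ independent of $t\geq t_0$. The inequality $1-s^{-k}\leq k(s-1)$ gives $g(x)-g(x^t)\leq kA'_tg(x)$. Similarly $f(y)-f(y^t)\leq\theta A_tf(y)\one_{E_t}(y)$. So \eqref{refl} yields
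\[
A_t\leq CA'_t,\qquad A'_t\leq CA_t\int_{E_t}fu\,dy .
\]
Hence $A_t=0$ whenever $\int_{E_t}fu$ is smaller than a positive number which is independent of $t\geq t_0$. In particular $A_t=0$ for large $t$. Let $\bar t=\inf\{t\mid A_s=0\text{ for all }s\geq t\}$. This number is finite because $u\to\infty$ at infinity, and $A_{\bar t}=0$ by continuity.

For $t\geq\bar t$, the two identities \eqref{refl} show that either $u(y^t)\equiv u(y)$, or $u(y^t)<u(y)$ everywhere in $\Sigma_t\cap\R^d$. Suppose that the second alternative holds at $\bar t$. Then $\one_{E_t}\to0$ almost everywhere as $t\to\bar t$. Taking $t_0=\bar t-1$, we get $A_t=0$ for all $t$ near $\bar t$, a contradiction. So $u$ is symmetric about $\{y\cdot e=\bar t\}$. As $u$ is not periodic, the second alternative holds for all $t>\bar t$. Thus $u$ is strictly increasing in the direction $e$ on $\{y\cdot e\geq\bar t\}$. A minimum point $z$ of $u$ must therefore lie on the plane of symmetry, for every $e$. The lemma follows.
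\end{proof}

We turn to the convexity argument. For $a,r,h>0$, let
\[
W(a,r,h):=\int_{B_r}\int_{B_a}\big(|x'-y|^2+h^2\big)^{\lambda/2}\,dydx' .
\]

\begin{lem}\label{kernel}
The function $\log W$ is jointly convex in $(\log a,\log r,\log h)$.
\end{lem}

\begin{proof}
Let $Y_1,Y_2,Y_3$ be independent and uniformly distributed on the unit sphere of $\R^{d+2}$, and let $\Pi$ be the projection onto $\R^d$. By Archimedes' theorem, $\Pi Y_i$ is uniformly distributed in $B_1$. The law of $aY_1-rY_2$ is rotation invariant, so it is also the law of $|aY_1-rY_2|Y_3$. Moreover, $Y_1\cdot Y_2$ has the law of the first coordinate of $Y_1$. Using polar coordinates in the first two variables, we write this law as that of $\varrho\cos\vartheta$, where $0<\varrho<1$ and $\vartheta$ is uniform on $[0,2\pi]$ and independent of $\varrho$. With $R=|\Pi Y_3|>0$ independent of $(\varrho,\vartheta)$, we obtain
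\[
W(a,r,h)=|B_a||B_r|\ \mathbb E\Big(R^2\varrho\,|ae^{i\vartheta}-r|^2+R^2(1-\varrho)(a^2+r^2)+h^2\Big)^{\lambda/2}.
\]
Averages of log-convex functions are log-convex, by H\"older's inequality. It therefore suffices to fix $R$ and $\varrho$ and to treat the average over $\vartheta$.

We argue as for Hardy's convexity theorem \cite{Ha}. The holomorphic maps
\[
H_\vartheta(\zeta)=\Big(R\sqrt\varrho\,(e^{\zeta_1+i\vartheta}-e^{\zeta_2}),\ R\sqrt{1-\varrho}\,e^{\zeta_1},\ R\sqrt{1-\varrho}\,e^{\zeta_2},\ e^{\zeta_3}\Big),\qquad\zeta\in\mathbb C^3,
\]
do not vanish, so $\chi_\vartheta=\lambda\log|H_\vartheta|$ is smooth and plurisubharmonic. The function $\Psi(\zeta)=\frac1{2\pi}\int_0^{2\pi}e^{\chi_\vartheta(\zeta)}d\vartheta$ depends only on $\operatorname{Re}\zeta$, as a shift of $\vartheta$ shows. Its value at $(\log a,\log r,\log h)$ is the average in question. Restrict these functions to a line $\zeta=\zeta^0+w\zeta^1$, where $\zeta^0,\zeta^1\in\R^3$ and $w\in\mathbb C$. If $[\,\cdot\,]$ denotes the mean with respect to the probability measure $e^{\chi_\vartheta}d\vartheta/(2\pi\Psi)$, then
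\[
\Delta_w\log\Psi=[\Delta_w\chi_\vartheta]+\big[|\nabla_w\chi_\vartheta|^2\big]-\big|[\nabla_w\chi_\vartheta]\big|^2\geq0 .
\]
As $\log\Psi$ depends only on $\operatorname{Re}w$, it is convex in $\operatorname{Re}w$.
\end{proof}

Next we define the interpolation. Let $f\in L^p(\R^d)$ be nonnegative and nonzero. The function
\begin{equation}\label{S}
S(\tau)=\|f\|_p^{-p}\int\min\{f,\tau\}^p\,dy=\|f\|_p^{-p}\int_0^\tau p\sigma^{p-1}|\{f>\sigma\}|\,d\sigma
\end{equation}
is an increasing, locally bi-Lipschitz bijection of $(0,\operatorname{ess\,sup}f)$ onto $(0,1)$. Let $\tau(s)$ be its inverse. Define a positive nonincreasing function $a$ and a positive function $m$ on $(0,1)$ by
\begin{equation}\label{layers}
|B_{a(s)}|=|\{f>\tau(s)\}|,\qquad p\,\tau(s)^{p-1}m(s)\,|B_{a(s)}|=\|f\|_p^p .
\end{equation}
Then $\tau(s)=\int_0^sm$. By the layer cake formula, the symmetric decreasing rearrangement of $f$ is $f^*=\int_0^1m(s)\one_{B_{a(s)}}ds$.

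Given two such functions $f_0,f_1$ with data $(\tau_i,a_i,m_i)$, and $0<t<1$, put
\[
a_t=a_0^{1-t}a_1^t,\qquad m_t=m_0^{1-t}m_1^t,\qquad f_t=\int_0^1m_t(s)\one_{B_{a_t(s)}}\,ds,
\]
\[
\tau_t(s)=\int_0^sm_t,\qquad G_t(s)=\log\frac{\tau_0(s)^{1-t}\tau_1(s)^t}{\tau_t(s)} .
\]
We call $f_t$ the \emph{$p$-interpolation} of $f_0$ and $f_1$. By H\"older's inequality, $G_t(s)$ is nonnegative and concave in $t$. Hence
\begin{equation}\label{conc}
G_t\geq2t\,G_{1/2}\qquad\text{for }0<t\leq\tfrac12 .
\end{equation}
For $0<s'<s<1$, the triangle inequality in $L^2(0,s')$ gives
\begin{equation}\label{two}
\begin{split}
G_{1/2}(s)\geq1-e^{-G_{1/2}(s)}&=\frac12\int_0^s\bigg(\sqrt{\frac{m_0(\sigma)}{\tau_0(s)}}-\sqrt{\frac{m_1(\sigma)}{\tau_1(s)}}\bigg)^2d\sigma\\
&\geq\frac12\bigg(\sqrt{\frac{\tau_0(s')}{\tau_0(s)}}-\sqrt{\frac{\tau_1(s')}{\tau_1(s)}}\bigg)^2 .
\end{split}
\end{equation}

\begin{lem}\label{norm}
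For every $p\in(0,1)$, the $p$-interpolation satisfies
\[
\log\|f_t\|_p\geq(1-t)\log\|f_0\|_p+t\log\|f_1\|_p+\frac{1-p}{p}\int_0^1G_t\,ds .
\]
\end{lem}

\begin{proof}
As $a_t$ is nonincreasing, $\{s\mid a_t(s)>|y|\}$ is empty or an interval with left endpoint $0$. Therefore
\begin{equation}\label{power}
f_t^p=\int_0^1p\,\tau_t^{p-1}m_t\one_{B_{a_t}}\,ds .
\end{equation}
Integrating in $y$ and using \eqref{layers} for $f_0$ and $f_1$, we get
\[
\|f_t\|_p^p=\int_0^1p\,\tau_t^{p-1}m_t|B_{a_t}|\,ds=\|f_0\|_p^{p(1-t)}\|f_1\|_p^{pt}\int_0^1e^{(1-p)G_t}\,ds .
\]
Now apply Jensen's inequality.
\end{proof}

The following estimate is the core of the paper.

\begin{prop}\label{key}
Let $f_0,f_1\in X$ and $0<t<1$. Then the $p$-interpolation $f_t$ belongs to $X$ and $\|Vf_t\|_q\leq\|Vf_0\|_q^{1-t}\|Vf_1\|_q^t$. Consequently,
\begin{equation}\label{convex}
\log Q(f_t)+\frac{1-p}{p}\int_0^1G_t\,ds\leq(1-t)\log Q(f_0)+t\log Q(f_1).
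\end{equation}
\end{prop}

\begin{proof}
Let $\Gamma(a)=a^d+a^{d+\lambda}\asymp\int_{B_a}\jp y^\lambda dy$. By H\"older's inequality,
\begin{equation}\label{Gam}
m_t\Gamma(a_t)\leq\big(m_0\Gamma(a_0)\big)^{1-t}\big(m_1\Gamma(a_1)\big)^t .
\end{equation}
Since $\int\jp y^\lambda f_i^*\leq\int\jp y^\lambda f_i$, the right side is integrable on $(0,1)$. So $f_t\in X$.

For $j\in\{0,t,1\}$ and $h>0$, let $D_j(h)=\|Vf_j(\cdot,h)\|_{L^q(\R^d)}$. This is positive and finite by Lemma \ref{basic} and \eqref{integ}. Fix $h_0,h_1>0$ and put $h_t=h_0^{1-t}h_1^t$. We claim that
\begin{equation}\label{slice}
D_t(h_t)\leq D_0(h_0)^{1-t}D_1(h_1)^t .
\end{equation}
For $i=0,1$, let $g_i=(Vf_i(\cdot,h_i))^{-k}\in L^1(\R^d)\cap L^{q'}(\R^d)$. Let $g_i^*=\int_0^1\tilde m_i\one_{B_{r_i}}d\sigma$ be the decomposition \eqref{layers} for the exponent $q'$, and let $g_t=\int_0^1\tilde m_t\one_{B_{r_t}}d\sigma$ be the $q'$-interpolation. Set
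\[
J_j=\int_0^1\!\!\int_0^1m_j(s)\,\tilde m_j(\sigma)\,W\big(a_j(s),r_j(\sigma),h_j\big)\,dsd\sigma,\qquad j\in\{0,t,1\}.
\]
Lemma \ref{kernel} and H\"older's inequality give $J_t\leq J_0^{1-t}J_1^t$.

Riesz's rearrangement inequality \cite[Theorem 3.7]{LL} states that $\iint g(x')K(x'-y)f(y)$ does not decrease when $f,g\geq0$ are replaced by $f^*,g^*$, if $K$ is symmetric decreasing. Let $\kappa(y)=(|y|^2+h_i^2)^{\lambda/2}$. We apply this to $K=(M-\kappa)_+=M-\min\{\kappa,M\}$, cancel the finite term $M\int f_i\int g_i$, and let $M\to\infty$. The result is
\[
J_i=\int g_i^*\,V(f_i^*)(\cdot,h_i)\,dx'\leq\int g_i\,Vf_i(\cdot,h_i)\,dx'=D_i(h_i)\|g_i\|_{q'},\qquad i=0,1 .
\]
On the other hand, the reversed H\"older inequality and Lemma \ref{norm}, with $q'$ in place of $p$, give
\[
J_t=\int g_t\,Vf_t(\cdot,h_t)\,dx'\geq D_t(h_t)\|g_t\|_{q'}\geq D_t(h_t)\|g_0\|_{q'}^{1-t}\|g_1\|_{q'}^t .
\]
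These three estimates prove \eqref{slice}.

Let $\Phi_j(w)=e^{(b+1)w}D_j(e^w)^q$ for $w\in\R$, so that $\int_\R\Phi_j=\|Vf_j\|_q^q$. As $q<0$, \eqref{slice} says that
\[
\Phi_t\big((1-t)w_0+tw_1\big)\geq\Phi_0(w_0)^{1-t}\Phi_1(w_1)^t\qquad\text{for all }w_0,w_1\in\R .
\]
Under this hypothesis the Pr\'ekopa-Leindler inequality (see \cite[Section 7]{Ga}) asserts that $\int\Phi_t\geq(\int\Phi_0)^{1-t}(\int\Phi_1)^t$. Raising this to the power $1/q$ gives the bound for $\|Vf_t\|_q$. Together with Lemma \ref{norm} it gives \eqref{convex}.
\end{proof}

To apply this to solutions which are not known to be minimizers, we expand $Q$ near a positive solution $(u,v)$. Note that $fu=f^p$ and $gv=v^q$. Introduce the probability measures $d\mu=I^{-1}fu\,dy$ and $d\nu=I^{-1}gv\,d\omega$, and the operators
\[
P\phi=\frac{V(f\phi)}{v},\qquad P^*\chi=\frac{V^*(g\chi)}{u}.
\]
They are adjoint to each other with respect to $\mu$ and $\nu$. Their kernel $I|x-y|^\lambda/(u(y)v(x))$ is bounded by \eqref{bounds}, and $P1=1$, $P^*1=1$. Thus $\|P\phi\|_\infty\leq C\|\phi\|_{L^1(\mu)}$ and $\int P\phi\,d\nu=\bar\phi:=\int\phi\,d\mu$. If $\phi\geq-1$ and $\|\phi\|_{L^1(\mu)}$ is small, Taylor's formula gives
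\begin{equation}\label{exp}
\begin{split}
\frac{\|V(f(1+\phi))\|_q}{\|Vf\|_q}&=\Big(\int(1+P\phi)^q\,d\nu\Big)^{1/q}\\
&=1+\bar\phi-\frac k2\Big(\|P\phi\|_{L^2(\nu)}^2-\bar\phi^{\,2}\Big)+O\big(\|\phi\|_{L^1(\mu)}^3\big).
\end{split}
\end{equation}
By Jensen's inequality, $\|f(1+\phi)\|_p/\|f\|_p=(\int(1+\phi)^pd\mu)^{1/p}\leq1+\bar\phi$. Hence, for such $\phi$,
\begin{equation}\label{first}
\log Q\big(f(1+\phi)\big)\geq\log Q(f)-C\|\phi\|_{L^1(\mu)}^2 .
\end{equation}

\begin{proof}[Proof of Theorems \ref{T2} and \ref{T3}]
Condition \eqref{hyp} is necessary by Lemma \ref{reg} and sufficient by Section 2. By \eqref{crit}, the transformations \eqref{orbit} map solutions to solutions.

Let $(u_i,v_i)$, $i=0,1$, be two positive solutions and let $f_i=u_i^{-\theta}$. We label them so that $Q(f_1)\leq Q(f_0)$. By Lemma \ref{sym}, after translations both $f_i$ are radial, continuous and strictly decreasing. We claim that their $p$-interpolation satisfies
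\begin{equation}\label{lip}
\int\jp y^\lambda|f_t-f_0|\,dy\leq Ct .
\end{equation}
Indeed, $\tau_i=f_i(a_i)$, so $\tau_i^{p-1}=u_i(a_i)\asymp1+a_i^\lambda$. By \eqref{layers} and \eqref{Gam},
\begin{equation}\label{mG}
m_i\Gamma(a_i)\asymp1\quad(i=0,1),\qquad m_t\Gamma(a_t)\leq C\quad(0<t<1).
\end{equation}
As in \eqref{power}, we have $f_i^p=\|f_i\|_p^p\int_0^1|B_{a_i}|^{-1}\one_{B_{a_i}}ds$. Therefore, for $0<\varepsilon<\lambda(\theta-1)-d$,
\[
\int_0^1a_i^{-d}\,ds=Cf_i(0)^p<\infty,\qquad \int_0^1a_i^\varepsilon\,ds=C\int|y|^\varepsilon f_i^p\,dy<\infty .
\]
So $\log a_i\in L^1(0,1)$, and then $\log m_i\in L^1(0,1)$ by \eqref{mG}. For fixed $s$, the curve $t\mapsto m_t(s)\one_{B_{a_t(s)}}$, $0\leq t\leq1$, is Lipschitz in $L^1(\jp y^\lambda dy)$. Its speed is at most
\[
|\partial_tm_t|\int_{B_{a_t}}\jp y^\lambda dy+m_t|\partial_ta_t|\,|\partial B_{a_t}|(1+a_t)^\lambda\leq Cm_t\Gamma(a_t)\Big(\Big|\log\frac{m_1}{m_0}\Big|+\Big|\log\frac{a_1}{a_0}\Big|\Big).
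\]
Using \eqref{mG} and integrating in $t$ and $s$, we obtain \eqref{lip}.

By \eqref{lip} and \eqref{first}, $\log Q(f_t)\geq\log Q(f_0)-Ct^2$ for small $t$. Combining this with \eqref{conc}, \eqref{convex} and $Q(f_1)\leq Q(f_0)$, we find
\[
2t\,\frac{1-p}{p}\int_0^1G_{1/2}\,ds\leq Ct^2 .
\]
Letting $t\to0$ shows that the continuous function $G_{1/2}$ vanishes. By \eqref{two}, $\tau_1=c\tau_0$ for a constant $c>0$. Then $m_1=cm_0$, and \eqref{layers} gives $a_0=\rho a_1$ for a constant $\rho>0$. This means that $f_1(y)=cf_0(\rho y)$. Since $k\theta\neq1$, only one multiple of $f_0(\rho\,\cdot)$ comes from a solution, namely the one given by \eqref{orbit}. Theorem \ref{T2} follows.

Every minimizer of $Q$ is a multiple of $u^{-\theta}$ for a positive solution, so it has the form stated in Theorem \ref{T3}. Conversely, a minimizer exists and $Q$ takes the same value on all functions of that form. So all of them are minimizers.
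\end{proof}

\section{The proof of Theorem \ref{T4}}

In this section $(u,v)=(u_*,v_*)$, so that $Q(f)=C^*$. Let $L=k\theta P^*P$, a bounded self-adjoint operator on $L^2(\mu)$. With $\psi=\varphi/u$, the linearized system becomes $\chi/v=-\theta P\psi$ and $L\psi=\psi$. The functions
\[
Z_0=\frac{y\cdot\nabla u}{u}-\frac{d}{\theta-1},\qquad Z_i=\frac{\partial_iu}{u}\quad(1\leq i\leq d)
\]
are bounded by \eqref{bounds}. The same bounds allow us to differentiate \eqref{sys} along the family \eqref{orbit}, which gives $LZ_i=Z_i$ for $0\leq i\leq d$. Since $L1=k\theta\neq1$, every solution of $L\psi=\psi$ has mean zero. Theorem \ref{T4} is contained in the following statement.

\begin{prop}\label{gap}
We have $\ker(1-L)=\operatorname{span}\{Z_0,\dots,Z_d\}$. If $\psi\neq0$ is orthogonal in $L^2(\mu)$ to $1,Z_0,\dots,Z_d$, then $k\theta\|P\psi\|_{L^2(\nu)}^2<\|\psi\|_{L^2(\mu)}^2$.
\end{prop}

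\begin{proof}
For bounded $\psi$ with mean zero, \eqref{exp} and the expansion of $\|f(1+\varepsilon\psi)\|_p$ give
\begin{equation}\label{second}
\log\frac{Q(f(1+\varepsilon\psi))}{C^*}=\frac{\varepsilon^2}{2\theta}\int\psi\,(1-L)\psi\,d\mu+O(\varepsilon^3).
\end{equation}
By density, $1-L\geq0$ on the invariant subspace of functions with mean zero. There its quadratic form vanishes only on its kernel, so the second assertion follows from the first. Let $L\psi=\psi$ and $\psi\perp Z_0,\dots,Z_d$. Then $\psi$ is bounded and continuous, and we must show that $\psi=0$.

\emph{Step 1: $\psi$ is radial.} This is a Perron-Frobenius argument. Fix a unit vector $e$, use the notation of Lemma \ref{sym}, and let $\Sigma=\Sigma_0\cap\R^d$. The operator $L$ commutes with the reflection $y\mapsto y^0$. On functions which are odd under this reflection, it acts as the integral operator on $L^2(\Sigma,\mu)$ with kernel
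\[
\Lambda(y,\tilde y)=k\theta I^2\int_{\Sigma_0}\frac{K_0(x,y)K_0(x,\tilde y)}{u(y)u(\tilde y)v(x)^2}\,d\nu(x).
\]
This kernel is bounded, symmetric and strictly positive. The odd function $Z_e=e\cdot\nabla u/u$ is nonnegative and not identically zero on $\Sigma$. Hence $Z_e=LZ_e>0$ there. The odd part $\psi_e$ of $\psi$ satisfies $L\psi_e=\psi_e$, so
\[
|\psi_e(y)|\leq\int_\Sigma\Lambda(y,\tilde y)|\psi_e(\tilde y)|\,d\mu(\tilde y),\qquad y\in\Sigma .
\]
Both sides have the same integral against $Z_e\,d\mu$ over $\Sigma$. So equality holds, and $\psi_e$ does not change sign in $\Sigma$. As $\psi_e\perp Z_e$, we get $\psi_e=0$. Since $e$ is arbitrary, $\psi$ is radial.

\emph{Step 2: $\psi$ is a multiple of $Z_0$.} For small $\varepsilon>0$, apply \eqref{convex} with $f_0=f$, $f_1=f(1+\varepsilon\psi)$ and $t=\frac12$. Since $Q(f_{1/2})\geq C^*$, \eqref{second} gives $\int_0^1G_{1/2}\,ds=O(\varepsilon^3)$. Let $S^\varepsilon$ be the function \eqref{S} for $f(1+\varepsilon\psi)$ and let $\tau^\varepsilon$ be its inverse. Let $\tau$ and $a$ be the data of $f$. By \eqref{two},
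\begin{equation}\label{small}
\iint_{0<s'<s<1}\bigg(\sqrt{\frac{\tau(s')}{\tau(s)}}-\sqrt{\frac{\tau^\varepsilon(s')}{\tau^\varepsilon(s)}}\bigg)^2ds'ds=O(\varepsilon^3).
\end{equation}

Fix $s$. Near $(0,\tau(s))$, the function $(\varepsilon,\sigma)\mapsto\min\{f(y)(1+\varepsilon\psi(y)),\sigma\}^p$ is Lipschitz with constant $Cf(y)^p$. It is differentiable at that point unless $|y|=a(s)$. Also $\|f(1+\varepsilon\psi)\|_p^p=I+O(\varepsilon^2)$. By dominated convergence, $(\varepsilon,\sigma)\mapsto S^\varepsilon(\sigma)$ is differentiable at $(0,\tau(s))$, with
\[
\partial_\varepsilon S=\frac pI\int_{|y|>a(s)}f^p\psi\,dy,\qquad \partial_\sigma S=\frac pI\,\tau(s)^{p-1}|B_{a(s)}|>0 .
\]
As each $S^\varepsilon$ is increasing, it follows that $\tau^\varepsilon(s)=\tau(s)(1-\varepsilon\eta(s)+o(\varepsilon))$, where
\[
\eta(s)=\frac{1}{f(a(s))^p|B_{a(s)}|}\int_{|y|>a(s)}f^p\psi\,dy .
\]
We divide \eqref{small} by $\varepsilon^2$ and use Fatou's lemma to obtain
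\[
\iint_{0<s'<s<1}\frac{\tau(s')}{\tau(s)}\big(\eta(s')-\eta(s)\big)^2ds'ds=0 .
\]
So the continuous function $\eta$ is constant. Since $a$ maps $(0,1)$ onto $(0,\infty)$,
\[
\int_{|y|>R}f^p\psi\,dy=\eta\,f(R)^p|B_R|\qquad\text{for all }R>0 .
\]
We differentiate in $R$ and use that $\psi$ is radial. This gives
\[
f^p\psi=-\frac\eta d\operatorname{div}(yf^p)=\frac{\eta(\theta-1)}{d}f^pZ_0 .
\]
As $\psi\perp Z_0$, we conclude that $\psi=0$.
\end{proof}

\section{The proof of Theorem \ref{T5}}

We follow the scheme of Bianchi and Egnell \cite{BE}, which combines compactness with nondegeneracy. Let $f\geq0$ and $\|f\|_p=1$. If $f\notin X$, all terms in \eqref{stab} are infinite. So let $f\in X$. For $F\in\mathcal M$ and $f=F(1+\phi)$, we have
\begin{equation}\label{ent}
\int fF^{p-1}dy-1=\int F^p\phi\,dy=\frac1p\int F^p\Theta(\phi)\,dy .
\end{equation}
Put
\[
\mathcal E(f)=\inf_{F\in\mathcal M}\int fF^{p-1}dy-1,\qquad \delta(f)=\frac{Q(f)}{C^*}-1 .
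\]
By \eqref{Theta} and \eqref{ent}, $\mathcal E\asymp\mathcal D$, so it suffices to prove $c\,\mathcal E\leq\delta\leq\mathcal E$. Both $\mathcal E$ and $\delta$ are invariant under $f\mapsto f_{\rho,z}:=\rho^{d/p}f(\rho(\cdot-z))$.

A multiple of each $F\in\mathcal M$ comes from a positive solution. Let $\mu,\nu,P$ be associated with that solution, so that $d\mu=F^pdy$. By Jensen's inequality,
\[
1+\delta(f)=\Big(\int(1+P\phi)^qd\nu\Big)^{1/q}\leq1+\bar\phi=\int fF^{p-1}dy .
\]
This proves $\delta\leq\mathcal E$.

From now on $F\in\mathcal M$ is the multiple of $u_*^{-\theta}$. By Theorem \ref{T3}, $\mathcal M=\{F_{\rho,z}\}$. By \eqref{bounds},
\begin{equation}\label{coer}
\int fF_{\rho,z}^{p-1}dy\asymp\rho^{-\frac d{\theta-1}}\Big(\int f\,dy+\rho^\lambda Vf(z)\Big),
\end{equation}
with constants independent of $f,\rho,z$. As $0<\frac d{\theta-1}<\lambda$, the right side tends to infinity when $|\log\rho|+|z|\to\infty$. So the infimum defining $\mathcal E(f)$ is attained. Moreover,
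\begin{equation}\label{large}
1+\mathcal E(f)\leq C(1+\delta(f)).
\end{equation}
Indeed, by invariance we may assume that $f/\gamma$ is normalized for some $\gamma>0$. Then $1+\mathcal E(f)\leq C\gamma$ by \eqref{coer}, and $Q(f)=\|Vf\|_q\asymp\gamma$ by Lemma \ref{basic}.

Suppose that the lower bound fails. Then there are $f_j\in X$ with $\|f_j\|_p=1$, $\varepsilon_j:=\mathcal E(f_j)^{1/2}>0$ and $\delta(f_j)/\varepsilon_j^2\to0$. By \eqref{large}, $\delta(f_j)\to0$. By Lemma \ref{comp}, $\varepsilon_j\to0$ along a subsequence. By invariance we may assume that $\mathcal E(f_j)$ is attained at $F$. Write $f_j=F(1+\phi_j)$. Stationarity in $(\rho,z)$ gives $\int(1+\phi_j)Z_i\,d\mu=0$. Together with $\int Z_i\,d\mu=0$ and \eqref{ent}, this yields
\begin{equation}\label{orth}
\int\phi_jZ_i\,d\mu=0\quad(0\leq i\leq d),\qquad \bar\phi_j=\varepsilon_j^2,\qquad \int\Theta(\phi_j)\,d\mu=p\varepsilon_j^2 .
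\end{equation}

Let $\psi_j=\varepsilon_j^{-1}\phi_j\one_{\{|\phi_j|\leq\sqrt{\varepsilon_j}\}}$. We have $\Theta(\phi)=\frac{p}{2\theta}\phi^2+O(|\phi|^3)$ near $0$, and $|\phi|\leq C\varepsilon_j^{-1/2}\Theta(\phi)$ for $|\phi|>\sqrt{\varepsilon_j}$. Hence
\[
\limsup_{j\to\infty}\|\psi_j\|_{L^2(\mu)}^2\leq2\theta,\qquad \|\varepsilon_j^{-1}\phi_j-\psi_j\|_{L^1(\mu)}\leq C\sqrt{\varepsilon_j} .
\]
In particular $\|\phi_j\|_{L^1(\mu)}=O(\varepsilon_j)$. Along a subsequence, $\psi_j\rightharpoonup\psi$ in $L^2(\mu)$, with $\|\psi\|_{L^2(\mu)}^2\leq2\theta$. By \eqref{orth}, $\psi$ is orthogonal to $1,Z_0,\dots,Z_d$. As the kernel of $P$ is bounded, $\varepsilon_j^{-1}P\phi_j\to P\psi$ pointwise and boundedly. Now \eqref{exp} gives
\[
0=\lim_{j\to\infty}\frac{\delta(f_j)}{\varepsilon_j^2}=1-\frac k2\|P\psi\|_{L^2(\nu)}^2 .
\]
Thus $\psi\neq0$ and $k\theta\|P\psi\|_{L^2(\nu)}^2=2\theta\geq\|\psi\|_{L^2(\mu)}^2$. This contradicts Proposition \ref{gap} and proves \eqref{stab}. The last assertion of Theorem \ref{T5} follows from $|s^p-1|\leq|s-1|$ with $s=\sqrt{f/F}$. \qed

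\section{The proof of Theorem \ref{T6}}

We let the variable $x$ range over $\R^d$, take for $\omega$ the Lebesgue measure on $\R^d$, and set $N=d$. Then $V$ and $V^*$ are both the convolution with $|\cdot|^\lambda$, and \eqref{crit} is the relation in Theorem \ref{T6}. Condition \eqref{integ} becomes $\lambda(\theta-1)>d$, $\lambda(k-1)>d$. The factors in \eqref{orbit} become $\rho^{-d/(\theta-1)}$ and $\rho^{-d/(k-1)}$.

Apart from Proposition \ref{key} and the discussion of the condition $b>-1$, Sections 2--5 use only three properties of $\omega$. It is a locally finite measure with positive density, it is homogeneous of degree $N$, and it is invariant under the isometries of $\R^d$. All three still hold.

It remains to prove Proposition \ref{key} in this setting. Deleting the last component of $H_\vartheta$ in the proof of Lemma \ref{kernel} leaves a map without zeros, because $R>0$ and $\varrho<1$. So that proof shows that $\log W(a,r,0)$ is convex in $(\log a,\log r)$. The proof of \eqref{slice} then applies with $h_0=h_1=h_t=0$. Since now $D_j(0)=\|Vf_j\|_q$, inequality \eqref{slice} is already the required bound. The remaining arguments are unchanged. \qed

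\end{document}
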